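\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathcal I}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\s}{\sigma}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[The cubic skein relations of Bellingeri and Funar]{The cubic skein relations of Bellingeri and Funar:\\ a short disproof, and what remains true}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Bellingeri and Funar asserts that two link invariants, defined by cubic skein relations, exist. That theorem is false, so no proof of it can be given. We show by a short argument, without computer calculations, that neither invariant exists. The tool is an inequality between the variances of full twists in a representation of the braid group. We also prove a uniqueness statement for the relations, and show that the Jones polynomial satisfies them along three explicit curves of parameters.
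\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}

The Alexander, Jones and HOMFLY polynomials obey skein relations which are quadratic in a crossing, and the Kauffman polynomial obeys a cubic one. A cubic relation alone does not reduce every link to trivial links. Funar \cite{Fun} therefore added a relation on three strands. Bellingeri and Funar \cite{BF} deformed his pair of relations with two parameters $\al,\be$, and announced two link invariants, each defined over a curve of parameters.

Difficulties with this construction are on record. Orevkov found a gap in the proof that the underlying Markov traces are well defined \cite[Remark 2.11]{Or}. Cabanes and Marin \cite{CM} showed that Funar's algebras collapse in characteristic different from $2$. Marin \cite[Theorem 1.5]{Ma} showed that the deformed algebras vanish on five strands when $\al,\be$ are algebraically independent. His proof uses the structure of a Hecke algebra of rank $155520$, and his statement does not cover the two curves. Orevkov \cite[Corollary 2.6]{Or} computed the universal Markov trace for $\be=0$ by machine, and his answer is incompatible with the one announced in \cite{BF} (see Remark \ref{rem:or}).

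Thus the failure of the theorem is not our discovery. Our purpose is to give a proof of it, for both invariants, which can be checked by hand and which uses none of these results.

\subsection{The main result}

Let $B_n$ be the braid group with generators $\s_1,\dots,\s_{n-1}$, and let $e(g)$ be the exponent sum of a braid $g$. Fix a commutative ring $\Lambda$, elements $\al,\be\in\Lambda$ and a unit $w\in\Lambda$. An element $\sum\lambda_g\,g$ of $\Lambda[B_m]$ defines the skein relation
\[
\sum\lambda_g\,w^{-e(g)}\,\I(\ell_g)=0 .
\]
Here the oriented links $\ell_g$ agree outside a ball, and $\ell_g$ meets the ball in the braid $g$. Write $x=\s_1$ and $y=\s_2$. The two skein relations of \cite{BF} are those defined by
\begin{equation}\label{eq:Q}
Q(x)=x^3-\al x^2-\be x-1
\end{equation}
and by
\begin{equation}\label{eq:R}
\begin{aligned}
R={}&yx^2y+Ax^2y^2x^2+B(xy^2x^2+x^2y^2x)+Cx^2yx^2+Dxy^2x\\
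&+E(xyx^2+x^2yx)+F(y^2x^2+x^2y^2)+G(yx^2+x^2y)+H(y^2x+xy^2)\\
&+Ixyx+L(yx+xy)+M(x^2+y^2)+Nx+Oy+P ,
\end{aligned}
\end{equation}
see \cite[\S1.5 and \S2.2]{BF}. The coefficients are as follows.
\[
\begin{array}{|l|l|}
\hline
A=\be^2-\al & H=\al\be^3-2\al-2\al^2\be+\be^2\\
B=\al^2-\al\be^2-\be & I=\al^4-\al^3\be^2-2\al^2\be-3\al\\
C=\al^2-\al\be^2 & L=2\al^3\be+3\al^2-\al^2\be^3-\al\be^2\\
D=1+2\al\be+\al^2\be^2-\al^3 & M=\be^4-2\be-3\al\be^2+\al^2\\
E=1+\al\be+\al^2\be^2-\al^3 & N=1+4\al\be+3\al^2\be^2-\al^3-\al\be^4-\be^3\\
F=1+2\al\be-\be^3 & O=1+3\al\be+3\al^2\be^2-\al^3-\al\be^4\\
G=\al\be^3-2\al-2\al^2\be & P=3\be^2-\be^5-2\al-3\al^2\be+4\al\be^3\\
\hline
\end{array}
\]
The two curves are given by the polynomials
\begin{align*}
H_{(\al,\be)}={}&8\al^6-8\al^5\be^2+2\al^4\be^4+36\al^4\be-34\al^3\be^3+17\al^3+8\al^2\be^5\\
&+32\al^2\be^2-36\al\be^4+38\al\be+8\be^6-17\be^3+8,\\
P^{(z,\delta)}={}&z^{23}+z^{18}\delta-2z^{16}\delta^2-z^{14}\delta^3-2z^9\delta^4+2z^7\delta^5+z^5\delta^6+\delta^7 .
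\end{align*}
Consider the rings
\[
\Lambda_1=\frac{\Z[\sqrt{-1},\al,\be,(\be^2-2\al)^{\pm1/2},(\al^2+2\be)^{\pm1/2}]}{(H_{(\al,\be)})},
\qquad
\Lambda_2=\frac{\Z[\sqrt{-1},z^{\pm1/2},\delta^{\pm1/2}]}{(P^{(z,\delta)})},
\]
where in $\Lambda_2$ one sets $\al=-(z^7+\delta^2)/(z^4\delta)$ and $\be=(\delta-z^2)/z^3$. We have adjoined $\sqrt{-1}$ so that these rings receive all the values and coefficients which occur in \cite{BF}.

Theorem 1.1 of \cite{BF} states that each of the two rings carries, for a specified $w$, a link invariant which satisfies the skein relations \eqref{eq:Q} and \eqref{eq:R} and equals $1$ on the unknot, and that these conditions determine it. We prove the contrary.

\begin{theorem}\label{th:main}
Let $\Lambda$ be $\Lambda_1$ or $\Lambda_2$, and let $w$ be any unit of $\Lambda$. There is no $\Lambda$-valued link invariant which satisfies the skein relations \eqref{eq:Q} and \eqref{eq:R} and equals $1$ on the unknot.
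\end{theorem}

Since $w$ is arbitrary, no change in the conventions for $w$ can repair the statement. The following is the part of it that we can save.

\begin{theorem}\label{th:pos}
\begin{enumerate}
\item[(i)] Over any $\Lambda$, a link invariant satisfying \eqref{eq:Q} and \eqref{eq:R} is determined by its values on the trivial links.
\item[(ii)] Let $\al,\be\in\C$. Suppose that the roots of $Q$ can be labelled $a,b,c$ so that
\[
(a^2+bc)(a^2-ac+c^2)(a^2+b^2)=0 .
\]
Then the Jones polynomial at $t=-b/a$ satisfies \eqref{eq:Q} and \eqref{eq:R} for a suitable $w$.
\end{enumerate}
\end{theorem}

\subsection{Comments}

Theorem \ref{th:pos} is weaker than the statement of \cite{BF}. The uniqueness involves all trivial links, the curves are different, and the invariants obtained are not new. We do not determine every pair $(\al,\be)$ which carries a nonzero invariant. Theorem \ref{th:zero} below gives a necessary condition. For further invariants, with values in rings of positive characteristic, see \cite{CM,Or}.

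\subsection{Cubic Hecke algebras}

For $n\ge3$ let $K_n(\al,\be)$ be the quotient of $\Lambda[B_n]$ by the two-sided ideal generated by $Q(x)$ and $R$. Every pair $(\s_i,\s_{i+1})$ is conjugate to $(x,y)$, so it satisfies the same relations. Call two elements $a,b$ of a field \emph{multiplicatively independent} if they are nonzero and $a^ib^j=1$ only for $i=j=0$. Theorem \ref{th:main} will be deduced from the next result.

\begin{theorem}\label{th:zero}
Let $\Lambda=\F$ be an algebraically closed field, and let $a,b,c$ be the roots of $Q$. If $a$ and $b$ are multiplicatively independent, then $K_n(\al,\be)=0$ for $n\ge11$. In that case every $\F$-valued link invariant satisfying \eqref{eq:Q} and \eqref{eq:R} is identically zero.
\end{theorem}

This includes Marin's generic vanishing theorem, with $11$ strands in place of $5$.

\subsection{Outline of the proof}

The relation $R=0$ has two effects (Section 2). It makes $K_n(\al,\be)$ finite dimensional, and it excludes the one-dimensional representations of $B_3$.

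In Section 3 we represent $a,b,c$ by the vertices of an equilateral triangle. The eigenvalues of the full twist on $k$ strands then become points of the plane. Their variance, divided by $k(k-1)$, is a quadratic function $f(k)$. In an irreducible representation of $B_n$ we have $f(n)=0$ and $f(n-1)\ge0$, which forces $f(3)\ge\frac{n-4}{n-2}f(2)$. If $B_3$ has no one-dimensional composition factor, then $f(3)\le\frac34f(2)$. Hence $n\le10$.

Section 4 exhibits a point on each of the two curves to which Theorem \ref{th:zero} applies. Section 5 proves Theorem \ref{th:pos}.

Taking determinants of full twists is a standard device; see \cite{TW} for $B_3$, and \cite{Et} for its use in Vafa's theorem. We do not know of an earlier use of the variance inequality.

\section{The algebras $K_n(\al,\be)$}

\subsection{A short form of the second relation}

Put $[g]=x^2g+xg(x-\al)+gx^{-1}$.

\begin{lemma}\label{lem:short}
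Modulo $Q(x)$ we have
\[
R=yx^2y+[y^2-\al y]\,x^{-3}+[y]\,(x-\al)+x^{-5}.
\]
\end{lemma}

\begin{proof}
Repeated multiplication by $x^{-1}=x^2-\al x-\be$ gives $x^{-2}=-\be x^2+(1+\al\be)x+A$, and then
\begin{align*}
x^{-3}&=Ax^2+Bx+F, & x^{-2}-\al x^{-3}&=Bx^2+Dx+H,\\
x^{-4}&=Fx^2+Hx+M, & x^{-5}&=Mx^2+Nx+P .
\end{align*}
So the terms $x^iy^2x^j$ of \eqref{eq:R} add up to $[y^2]x^{-3}$, and the terms without $y$ add up to $x^{-5}$. The table also gives
\begin{align*}
C+\al A&=0, & E+\al B&=1, & G+\al F&=-\al,\\
I+\al D&=-2\al, & L+\al H&=\al^2, & O+\al M&=1+\al\be .
\end{align*}
Hence the terms $x^iyx^j$ of \eqref{eq:R}, added to $\al[y]x^{-3}$, give
\[
x^2y(x-\al)+xy(x-\al)^2+y(1-\al x^{-1})=[y](x-\al).\qedhere
\]
\end{proof}

Suppose that $\Lambda$ is a field and $Q(x)=(x-a)(x-b)(x-c)$, so that $\al=a+b+c$ and $abc=1$. Consider a representation of $B_3$ in which $Q(x)=0$, and a vector $v$ with $xv=av$. Then $[g]v=(x-b)(x-c)gv$, and therefore
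\begin{equation}\label{eq:Rv}
Rv=yx^2yv+(x-b)(x-c)\bigl(a^{-3}(y^2-\al y)-(b+c)y\bigr)v+a^{-5}v .
\end{equation}

\begin{lemma}\label{lem:one}
In the one-dimensional representation $x=y=a$, the element $R$ acts by
\[
r=a^{-2}(a^2+bc)(a^2-ab+b^2)(a^2-ac+c^2).
\]
If $a,b$ are multiplicatively independent, then $R$ is nonzero in every one-dimensional representation of $B_3$ with $Q(x)=0$.
\end{lemma}

\begin{proof}
Put $s=b+c$. Since $bc=a^{-1}$, formula \eqref{eq:Rv} gives
\begin{align*}
r&=a^4+a^{-5}-as(1+a^{-3})(a^2-as+a^{-1})\\
&=(1+a^{-3})(a^4-a^3s+a^2s^2-a-s+a^{-2}).
\end{align*}
The first factor is $a^{-2}(a^2+bc)$ and the second is $(a^2-ab+b^2)(a^2-ac+c^2)$. Thus $r=0$ forces one of $a$, $a/b$, $a/c=a^2b$ to have cube $-1$, which is impossible if $a,b$ are multiplicatively independent. This hypothesis is symmetric in $a,b,c$, so the same applies to the representations $x=y=b$ and $x=y=c$. There are no others, because $x$ and $y$ are conjugate.
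\end{proof}

\subsection{Finite generation}

The next lemma goes back to \cite{Fun,BF}; we adapt the proof in \cite[\S4.1]{CM}. Inside $K_n(\al,\be)$, let $\mathcal A_k$ be the subalgebra generated by $\s_1,\dots,\s_{k-1}$, with $\mathcal A_1$ the scalars. Let $U_k$ be the subalgebra generated by $\s_k$. It is spanned by $1,\s_k,\s_k^2$, and also by $1,\s_k,\s_k^{-1}$. Products of submodules denote linear spans.

\begin{lemma}\label{lem:span}
For $1\le k<n$ we have $\mathcal A_{k+1}=\mathcal A_kU_k\mathcal A_k$. In particular $K_n(\al,\be)$ is a finitely generated $\Lambda$-module.
\end{lemma}

\begin{proof}
Put $U=U_1U_2U_1$. We first check that $yx^iy^j\in U$ for $i,j\in\{0,\pm1\}$. This is clear if $ij=0$. The braid relation gives $yxy^j=x^jyx$ and $yx^{-1}y^{-1}=x^{-1}y^{-1}x$. Finally $yx^{-1}y=yx^2y-\al xyx-\be y^2$ lies in $U$ because $R=0$.

It follows that $yU\subset U$, and so $U_2U_1U_2\subset U$. By conjugation, $U_kU_{k-1}U_k\subset U_{k-1}U_kU_{k-1}$ for all $k\ge2$.

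The lemma is clear for $k=1$. If $\mathcal A_k=\mathcal A_{k-1}U_{k-1}\mathcal A_{k-1}$, then
\[
U_k\mathcal A_kU_k=\mathcal A_{k-1}U_kU_{k-1}U_k\mathcal A_{k-1}\subset\mathcal A_kU_k\mathcal A_k .
\]
Hence $\mathcal A_kU_k\mathcal A_k$ is a subalgebra. It contains the generators of $\mathcal A_{k+1}$, so the two are equal.
\end{proof}

\section{The obstruction on eleven strands}

In this section $\F$ is an algebraically closed field, $a,b\in\F$ are multiplicatively independent, and $c=(ab)^{-1}$. Representations are finite dimensional over $\F$.

\begin{proposition}\label{prop:key}
Let $V\ne0$ be a representation of $B_n$ in which $(\s_1-a)(\s_1-b)(\s_1-c)=0$. If $n\ge11$, then the restriction of $V$ to $B_3$ has a one-dimensional composition factor.
\end{proposition}

\subsection{The mean on three strands}

Since $\R^2$ is a divisible group, there is a homomorphism $\nu:\F^\times\to\R^2$ sending $a,b,c$ to three unit vectors at angles of $120^\circ$. For a representation $W$, let $m(W)$ be the mean of $\nu$ over the eigenvalues of $\s_1$, counted with multiplicity.

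\begin{lemma}\label{lem:mean}
Let $W$ be an irreducible representation of $B_3$, of dimension at least $2$, in which $(\s_1-a)(\s_1-b)(\s_1-c)=0$. Then $|m(W)|^2\le\frac14$.
\end{lemma}

\begin{proof}
The operators $\s_1,\s_2$ are conjugate, and diagonalizable because $a,b,c$ are distinct. Their eigenspaces for a given eigenvalue have the same dimension. These two eigenspaces meet in zero, since a common eigenvector would span a subrepresentation. So the proportions $p_1,p_2,p_3$ of the three eigenvalues are at most $\frac12$, and $\sum p_i^2\le\frac12$. Hence
\[
|m(W)|^2=\sum p_i^2-\sum_{i<j}p_ip_j=\tfrac12\Bigl(3\sum p_i^2-1\Bigr)\le\tfrac14 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

We may assume that $V$ is irreducible. Suppose that its composition factors $W_j$ over $B_3$ all have dimension at least $2$. Put
\[
d=\dim V,\qquad m=m(V),\qquad m_j=m(W_j),\qquad \pi_j=\dim W_j/d,
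\]
so that $m=\sum\pi_jm_j$. Now multiply all the generators by one scalar $\lambda$ with $\lambda^d\det\s_1=1$. Invariant subspaces are unchanged, and every braid now has determinant $1$. Since $\nu(\lambda)=-m$, the value of $\nu$ on each eigenvalue of $\s_1$ is translated by $-m$. We work with this rescaled representation, keeping the vectors $m,m_j$ just defined.

Two commuting braids $g,h$ are triangular in a common basis of $V$. With $g_i,h_i$ their diagonal entries, set
\[
\langle g,h\rangle=\frac1d\sum_{i=1}^d\nu(g_i)\cdot\nu(h_i)
=\frac1d\sum_\mu\nu\bigl(\det g|_{V_\mu}\bigr)\cdot\nu(\mu),
\]
where the $V_\mu$ are the generalized eigenspaces of $h$. The first expression shows that the bracket is symmetric and that $\langle g,g\rangle\ge0$. The second shows that it is independent of the basis, and that $\langle\,\cdot\,,h\rangle$ is a homomorphism from the centralizer of $h$ to $\R$.

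Let $\theta_k=(\s_1\cdots\s_{k-1})^k$ be the full twist, which is central in $B_k$. Define
\[
f(k)=\langle\theta_k,\s_1\rangle,\qquad 2\le k\le n .
\]

\smallskip
\noindent\emph{Step 1: $f\ge0$ and $f(n)=0$.}
The homomorphism $\langle\,\cdot\,,\theta_k\rangle$ takes the same value on all the generators of $B_k$, since they are conjugate. Therefore
\begin{equation}\label{eq:var}
k(k-1)f(k)=\langle\theta_k,\theta_k\rangle\ge0 .
\end{equation}
By Schur's lemma $\theta_n$ is a scalar. It has determinant $1$, so it is a root of unity, on which $\nu$ vanishes. Thus $f(n)=0$.

\smallskip
\noindent\emph{Step 2: $f$ is a polynomial of degree at most $2$.}
For $k\ge3$ the braid
\[
J_k=\theta_{k-1}^{-1}\theta_k=\s_{k-1}\cdots\s_2\s_1^2\s_2\cdots\s_{k-1}
\]
commutes with $\s_1$. For $3\le k<n$ we have $J_{k+1}=\s_kJ_k\s_k$, and $\s_k$ is conjugate to $\s_3$ within the centralizer of $\s_1$. Hence the second difference
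\[
f(k+1)-2f(k)+f(k-1)=\langle J_{k+1},\s_1\rangle-\langle J_k,\s_1\rangle=2\langle\s_3,\s_1\rangle
\]
does not depend on $k$.

\smallskip
\noindent\emph{Step 3: $f(2)>0$ and $f(3)\le\frac34f(2)$.}
The number $\langle\s_1,\s_1\rangle$ is the variance of a family of unit vectors with mean $m$. So
\[
f(2)=2\langle\s_1,\s_1\rangle=2(1-|m|^2).
\]
On $W_j$ the braid $\theta_3$ is a scalar. Since $e(\theta_3)=6$, taking determinants shows that $\nu$ sends this scalar to $6(m_j-m)$. By \eqref{eq:var} and Lemma \ref{lem:mean},
\[
f(3)=6\sum_j\pi_j|m_j-m|^2=6\Bigl(\sum_j\pi_j|m_j|^2-|m|^2\Bigr)\le\tfrac32-6|m|^2\le\tfrac34f(2).
\]
As $f(3)\ge0$, we also get $|m|^2\le\frac14$, so $f(2)>0$.

\smallskip
By Steps 1 and 2 we can write $f(k)=(n-k)\varphi(k)$ with $\varphi$ affine. Then
\[
f(3)=(n-3)\varphi(3)=(n-4)\varphi(2)+\varphi(n-1)=\frac{n-4}{n-2}f(2)+f(n-1).
\]
For $n\ge11$ the right-hand side is at least $\frac79f(2)$. This contradicts Step 3. \qed

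\subsection{Proof of Theorem \ref{th:zero}}

Let $n\ge11$. By Lemma \ref{lem:span}, $K_n(\al,\be)$ is a finite dimensional representation of $B_n$ under left multiplication. The element $R$ acts on it by zero. By Lemma \ref{lem:one} it has no one-dimensional composition factor over $B_3$. By Proposition \ref{prop:key} it is zero.

Let $\I$ satisfy the two skein relations, and write $\widehat g$ for the closure of a braid $g$. The linear form
\begin{equation}\label{eq:T}
\mathcal T_n(g)=w^{-e(g)}\I(\widehat g),\qquad g\in B_n,
\end{equation}
vanishes on $uQ(x)v$ and on $uRv$ for all $u,v\in B_n$. It therefore factors through $K_n(\al,\be)=0$. By Alexander's theorem and stabilization, every link is the closure of a braid on at least $11$ strands. Hence $\I=0$. \qed

\section{The non-existence of the invariants}

To prove Theorem \ref{th:main}, it suffices to find ring homomorphisms $\Lambda_1\to\C$ and $\Lambda_2\to\C$ under which $Q$ has two multiplicatively independent roots. Indeed, an invariant as in that theorem would give a complex one with value $1$ on the unknot, contrary to Theorem \ref{th:zero}.

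\subsection{The first invariant}

In terms of $X=\al\be$ and $Y=\al^3-\be^3$ we have
\begin{gather*}
H_{(\al,\be)}=8Y^2+(17+36X-8X^2)Y+2X^4-18X^3+32X^2+38X+8,\\
(\be^2-2\al)(\al^2+2\be)=X^2-4X-2Y .
\end{gather*}
Take the real numbers
\[
\al=(2\sqrt3-2)^{1/3},\qquad\be=(2\sqrt3+2)^{1/3}.
\]
Then $X=2$ and $Y=-4$. So $H_{(\al,\be)}=128-228+100=0$ and $(\be^2-2\al)(\al^2+2\be)=4$. Any choice of square roots now defines a homomorphism $\Lambda_1\to\C$.

The cubes $a_1,b_1,c_1$ of the roots $a,b,c$ of $Q$ are the roots of
\[
T^3-(\al^3+3\al\be+3)T^2+(3\al\be+3-\be^3)T-1=T^3-(7+2\sqrt3)T^2+(7-2\sqrt3)T-1 .
\]
This cubic is irreducible over $\Q(\sqrt3)$. To see this, note that a root $T$ satisfies
\[
(T-1)(T^2-6T+1)=2\sqrt3\,T(T+1).
\]
Squaring and putting $S=T+T^{-1}$, we get $(S-2)(S-6)^2=12(S+2)$, that is,
\[
S^3-14S^2+48S-96=0 .
\]
The last polynomial has no root modulo $5$. So $S$ has degree $3$ over $\Q$, and $T\notin\Q(\sqrt3)$.

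Consequently some Galois automorphism acts by $a_1\mapsto b_1\mapsto c_1=(a_1b_1)^{-1}$. Suppose that $a^ib^j=1$ with $(i,j)\ne(0,0)$. Then $a_1^ib_1^j=1$, and the automorphism gives $a_1^{-j}b_1^{i-j}=1$. The determinant $i^2-ij+j^2$ of these two relations is nonzero, so $a_1,b_1,c_1$ are roots of unity. This is absurd, since their sum is $7+2\sqrt3>3$. Hence $a,b$ are multiplicatively independent.

\subsection{The second invariant}

For $\delta=-4z^3$ one finds
\[
P^{(z,\delta)}=z^{21}(4161z^2-2080z-16900)=z^{21}(57z-130)(73z+130).
\]
So the values $z=130/57$, $\delta=-4z^3$ define a homomorphism $\Lambda_2\to\C$, after a choice of square roots. Here $\al=\frac14+\frac4z$ and $\be=-4-\frac1z$, which gives
\[
Q(x)=\Bigl(x-\frac14\Bigr)\Bigl(x^2-\frac{114}{65}x+4\Bigr).
\]
The quadratic factor has roots $a=2\zeta$ and $b=2\zeta^{-1}$, where $|\zeta|=1$ and $\zeta+\zeta^{-1}=57/65$. This number is not an algebraic integer, so $\zeta$ is not a root of unity. If $a^ib^j=1$, then absolute values give $j=-i$. Then $\zeta^{2i}=1$, and so $i=j=0$. This completes the proof of Theorem \ref{th:main}. \qed

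\begin{remark}
The failure is not confined to these two points. By Lemma \ref{lem:span}, $K_{11}(\al,\be)$ is a finitely generated module over $\C[\al,\be]$. By Nakayama's lemma it vanishes on a Zariski neighbourhood of each of them. So, on the irreducible component of either curve through the chosen point, all but finitely many points carry only the zero invariant.
\end{remark}

\begin{remark}
At the first point $\al\be+4=6\ne0$. Hence the rings of values of the Markov traces in \cite[Theorem 1.2]{BF} also specialize to our two points. Since $1=0$ in $K_{11}(\al,\be)$ at these points, no such trace can take the value $1$ on the identity.
\end{remark}

\section{The invariants which do exist}

\subsection{Proof of Theorem \ref{th:pos}(i)}

By linearity it is enough to show that an invariant $\I$ which satisfies the relations and vanishes on the trivial links is zero. We prove that the form $\mathcal T_n$ of \eqref{eq:T} is zero, by induction on $n$, for all such $\I$ at once.

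The case $n=1$ is the unknot, and the case $n=2$ follows from \eqref{eq:Q}. For $n\ge2$, Lemma \ref{lem:span} shows that $K_{n+1}(\al,\be)$ is spanned by the braids $u\s_n^\epsilon v$ with $u,v\in B_n$ and $\epsilon\in\{0,\pm1\}$. If $\epsilon=\pm1$, the closure is that of the $n$-strand braid $uv$, and the induction hypothesis applies. If $\epsilon=0$, the closure is the split union of that link with an unknot $\bigcirc$. We then apply the induction hypothesis to the invariant $\ell\mapsto\I(\ell\sqcup\bigcirc)$, which also satisfies the relations and vanishes on the trivial links. \qed

\subsection{Proof of Theorem \ref{th:pos}(ii)}

We use the following standard facts on the Kauffman bracket and the Temperley--Lieb algebra \cite[Chapters 3 and 13]{Li}.
\begin{itemize}
\item The bracket $\langle\ell\rangle$, equal to $1$ on the circle, replaces $\s_i$ by $q+q^{-1}e_i$ and each further loop by $-q^2-q^{-2}$.
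\item The Jones polynomial at $t=q^{-4}$ is $V(\ell)=(-q^3)^{-\mathrm{writhe}}\langle\ell\rangle$.
\item Over $\Q(q)$, the algebra $TL_3$ is the product of a $2\times2$ matrix algebra and the line spanned by the Jones--Wenzl idempotent $p$. We have $e_ip=pe_i=0$, and the closure of $p$ has bracket $q^4+q^{-4}$.
\end{itemize}

Let $a,q$ be indeterminates, and put $b=-aq^{-4}$ and $c=(ab)^{-1}$. Define $\rho(\s_i)=a+aq^{-2}e_i$. This element satisfies $(\rho(\s_i)-a)(\rho(\s_i)-b)=0$, so $\rho(Q(x))=0$. On the line spanned by $p$, both $x$ and $y$ act by $a$. The matrix factor gives the reduced Burau representation
\[
x=\begin{pmatrix}a&a\\0&b\end{pmatrix},\qquad y=\begin{pmatrix}b&0\\-b&a\end{pmatrix}.
\]

\begin{lemma}\label{lem:burau}
The element $R$ acts by zero in this representation.
\end{lemma}

\begin{proof}
We have $\operatorname{tr}(xy)=ab$, $\ yx^2y=-a^3b^3x^{-2}$ and $y^2-\al y=-cy-ab$. These facts are symmetric in $a,b$, so it is enough to show that they imply $Rv=0$ when $xv=av$. The image of $x-b$ is the line through $v$. Hence
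\[
(x-b)yv=\operatorname{tr}\bigl((x-b)y\bigr)v=-b^2v .
\]
By \eqref{eq:Rv}, $Rv$ is $v$ multiplied by
\[
-ab^3+a^{-3}(a-c)(b^2c-a^2b+ab^2)+b^2(a-c)(b+c)+a^{-5}.
\]
Since $abc=1$, the second term equals $-b+b^2/a+a^{-2}-a^{-5}$ and the third equals $ab^3+b-b^2/a-a^{-2}$. The sum is zero.
\end{proof}

Thus $\rho(R)=rp$, with $r$ as in Lemma \ref{lem:one}. Let $\ell_g$ be link diagrams with a fixed exterior and a variable braid $g\in B_3$ inside a box, and put $w=-a^{-1}q^{-2}$. Up to a factor independent of $g$, the quantity $w^{-e(g)}V(\ell_g)$ equals $(a/q)^{e(g)}\langle\ell_g\rangle$. This is the bracket of $\rho(g)$ placed in the box. The skein relation \eqref{eq:Q} follows in the same way from $\rho(Q(x))=0$, using a box with two strands.

For \eqref{eq:R}, expand the exterior as a $\Z[q^{\pm1}]$-combination of crossingless diagrams. Each of these kills $p$, except the one which forms its closure. Writing $R=\sum\lambda_g\,g$, we obtain
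\[
\sum\lambda_g\,w^{-e(g)}V(\ell_g)\in r\,(q^4+q^{-4})\,\Z[q^{\pm1}].
\]
This is a statement about Laurent polynomials in $a,q$, so we may specialize $a,q$ to any nonzero complex numbers. As $q^4+q^{-4}=-(a^2+b^2)/(ab)$, the sum vanishes whenever $r\,(a^2+b^2)=0$. The hypothesis of the theorem ensures this. \qed

\begin{remark}\label{rem:or}
Symmetrizing over the roots, the hypothesis of Theorem \ref{th:pos}(ii) becomes
\[
\bigl(\al^3-\be^3+6\al\be+8\bigr)\bigl(3\al^3-3\be^3-\al^2\be^2+10\al\be+8\bigr)\bigl((\al^2+2\be)(2\al-\be^2)+1\bigr)=0 .
\]
For $\be=0$ the left-hand side is $(\al^3+8)(3\al^3+8)(2\al^3+1)$. This is exactly the polynomial in $\al$ which Orevkov found to annihilate the universal Markov trace over $\Q[\al]$ \cite[Corollary 2.6(c)]{Or}. So on the line $\be=0$ our three curves account for every complex parameter carrying a nonzero Markov trace. By contrast, $H_{(\al,0)}=8\al^6+17\al^3+8$ has no root in common with Orevkov's polynomial.
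\end{remark}

\end{document}
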